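\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bc}{\mathbf c}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\allowdisplaybreaks

\begin{document}
\title[The Hurst parameter in noise with unknown dependence]{Optimal estimation of the Hurst parameter in additive noise with unknown serial dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractional Brownian motion with Hurst index $H\in(0,1)$ is sampled at times $i/n$ in an additive noise of unknown law, which need not be Gaussian, stationary or uncorrelated. The covariances of the noise at lag $j$ are bounded by a nonincreasing sequence $\rho(j)$. For every such sequence we find the minimax rate for $H$ and for the scale, up to constants that do not depend on $n$ or $\rho$. Under a fourth moment condition, the white noise rate $n^{-1/(4H+2)}$ persists if and only if $\rho(j)=O(j^{-1-1/(4H)})$, and a slower decay $j^{-\alpha}$ gives the rate $n^{-\alpha/(4H+2\alpha+1)}$. Without that condition, the rate is $n^{-1/(4H+3)}$ even for uncorrelated noise. For stationary linear noise, a central limit theorem with the efficient variance of Gaussian white noise is achievable if and only if $\rho(j)=o(j^{-1-1/(4H)})$. We also find the exact order of the price of not knowing $\alpha$, which is a power of $\log\log n$.
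\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $W^H$ be a standard fractional Brownian motion. The data are
\begin{equation}\label{eq:model}
X_i=Z_i+\xi_i,\qquad Z_i=\sigma W^H_{i/n},\qquad 0\le i\le n,
\end{equation}
where $\xi$ is centred and independent of $W^H$. The parameter $\theta=(H,\sigma)$ lies in a rectangle $\Theta=[H_-,H_+]\times[\sigma_-,\sigma_+]\subset(0,1)\times(0,\infty)$ with non-empty interior.

When the $\xi_i$ are independent Gaussian variables with known variance, Szymanski \cite[Theorems 5 and 6]{Szy22} constructs an asymptotically normal estimator of $H$ with rate $n^{-1/(4H+2)}$, and proves that this rate is minimax for all $H\in(0,1)$. His Whittle procedure takes the spectral density of the noise as an input. Here the law of the noise is unknown, and we assume that
\begin{equation}\label{eq:env}
|\Cov(\xi_i,\xi_j)|\le\rho(|i-j|)
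\end{equation}
for a nonincreasing sequence $\rho\ge0$, called an \emph{envelope}. We determine for which envelopes the conclusions of \cite{Szy22} remain true, and what replaces them otherwise.

\subsection{Main results and organization of the paper}
Theorem \ref{thm:rate} gives the minimax rate for every envelope. Under a fourth moment condition that holds for all Gaussian noises and for linear noises with bounded kurtosis, the rate is $\sqrt{k_*/n}$, where $k_*$ is the first integer $k$ such that
\[
\frac1k\sum_{j<k}\rho(j)+\sqrt{\frac nk}\,\rho(k)\le\sigma^2\Big(\frac kn\Big)^{2H}.
\]
White noise of any intensity is a special case. The theorem also gives the rate when nothing but \eqref{eq:env} is assumed.

The critical decay exponent is
\[
\alpha_H=1+\frac1{4H}.
\]
If $\rho(j)\asymp j^{-\alpha}$, the rate is $n^{-1/(4H+2)}$ for $\alpha\ge\alpha_H$ and $n^{-\alpha/(4H+2\alpha+1)}$ for $\alpha\le\alpha_H$. Summable covariances are therefore not enough to keep the white noise rate, and rough signals are the most demanding: $\alpha_H=3.5$ for $H=0.1$.

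Theorem \ref{thm:adapt} removes the knowledge of $\rho$ and identifies the unavoidable cost. Theorem \ref{thm:clt} extends the central limit theorem of \cite{Szy22}, with the smallest possible variance, to stationary linear noise with unknown autocovariance and $\rho(j)=o(j^{-\alpha_H})$. It also shows that this decay condition is necessary. When the condition fails, we obtain the rate but not the exact asymptotic constant.

Sections \ref{sec:known} and \ref{sec:unknown} contain the estimators and the statements. The proofs are in Sections \ref{sec:upper}--\ref{sec:clt}.

\subsection{Relation to other works}
The rate $n^{-1/(4H+2)}$ was found by Gloter and Hoffmann \cite{GH07} for $H>1/2$. It was extended to all $H$ in \cite{Szy22} and to rough volatility in \cite{CHLRS24}. Continuous observations are treated in \cite{CK23}. The closest work to ours is that of Szymanski and Takabatake \cite{ST23}, who prove local asymptotic normality and construct efficient estimators when the noise is a Gaussian moving average known up to its scale. For white noise, the variance in Theorem \ref{thm:clt} is their efficiency bound, up to the convention for spectral densities; our proof does not use their result. Zhang and Xiao \cite{ZX26} prove local asymptotic normality at a fixed sampling step with independent log-chi-square noise, and Bennedsen \cite{Ben16} gives a noise-robust consistent estimator. None of these works gives minimax rates under unknown serial dependence.

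Dependent noise has been studied for the volatility of a semimartingale, where $H=1/2$ is known \cite{JLZ19,DX21}. At a fixed sampling step, perturbed fractional processes are considered in \cite{SP03,HMS05}, and minimax and adaptive semiparametric estimation of the memory parameter in \cite{GRS97,GRS00}. Our lower bounds share with \cite{GRS97} the idea of hiding a change of exponent in a nuisance spectrum.

Several other tools are borrowed. Comparing energies at two scales, and selecting the scale by a threshold, come from \cite{GH07}. Pre-averaging and the randomised rounding of a pilot estimator are used as in \cite{Szy22}. Products of differences built on separated observations appear in \cite{LL22}, where they serve to estimate the noise. Adaptation relies on Lepski's method \cite{Lep90}, and the $\log\log n$ lower bound follows the scheme used in \cite{CK15} for the tail index. Lemmas \ref{lem:hs} and \ref{lem:eval} are versions of classical Christoffel function estimates.

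\section{Known covariance envelope}\label{sec:known}

\subsection{Presentation of the model}
In this section the envelope may depend on $n$. For $K\in[2,\infty]$, let $\cN(\rho,K)$ be the set of laws of centred vectors $\xi$ whose covariance matrix $\Xi$ satisfies \eqref{eq:env} and such that
\begin{equation}\label{eq:four}
\Var(\xi^\top A\xi)\le K\Tr(A\Xi A\Xi)\quad\text{for every symmetric matrix }A.
\end{equation}
For $K=\infty$, condition \eqref{eq:four} is omitted. It holds with $K=2$ for Gaussian vectors. More generally, it holds for every linear image of independent standardised variables with fourth moments at most $K+1$. Put
\begin{gather*}
s_k=\sigma^2(k/n)^{2H},\qquad \bar\rho(k)=\frac1k\sum_{j=0}^{k-1}\rho(j),\\
b(k)=\begin{cases}\bar\rho(k)+\sqrt{n/k}\,\rho(k)&\text{if }K<\infty,\\ \sqrt{n/k}\,\bar\rho(k)&\text{if }K=\infty.\end{cases}
\end{gather*}
The sequence $b$ is nonincreasing. We define
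\[
k_*(\theta)=\min\{k\ge1:b(k)\le s_k\},\qquad r_n(\theta)=1\wedge\sqrt{k_*(\theta)/n}.
\]

\subsection{Construction of the estimator}
Let $\cD_n$ be the set of powers of two in $[1,n/50]$. For $k\in\cD_n$, let $T=\lfloor n/(2k)\rfloor-10$, so that $T\asymp n/k$, and set
\[
\bar X_a=\frac1k\sum_{j=0}^{k-1}X_{ak+j},\qquad
\Delta_a=\bar X_a-2\bar X_{a+4}+\bar X_{a+8},\qquad
Q_k=\frac1T\sum_{a=0}^{T-1}\Delta_a\Delta_{a+2}.
\]
The two factors use interleaved blocks that are never adjacent. Hence $\E Q_k$ involves the noise only through its covariances at lags larger than $k$. The signal contributes $s_k\psi_k(H)$, where
\[
\psi_k(H)=\frac{3\Phi(6)-2\Phi(2)-\Phi(10)}2,\qquad
\Phi(x)=\frac1{k^2}\sum_{i,j=0}^{k-1}\Big|x+\frac{i-j}k\Big|^{2H}.
\]
Let $Q_k'$ be the same statistic, with the same $T$, computed from the subsample $(X_{2i})_i$. By self-similarity its signal contribution is exactly $4^Hs_k\psi_k(H)$. Define
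\[
\widehat H_k=\tfrac12\log_2(Q_k'/Q_k),\qquad
\widehat\sigma_k=\big(Q_k/\psi_k(\widehat H_k)\big)^{1/2}(n/k)^{\widehat H_k},
\]
projected on $[H_-,H_+]$ and $[\sigma_-,\sigma_+]$ respectively. If $Q_k$ or $Q_k'$ is not positive, take $(H_-,\sigma_-)$. The scale is
\[
\widehat k=\min\{k\in\cD_n:Q_k\ge b(k)\},
\]
with $\widehat k=\max\cD_n$ if this set is empty.

\subsection{Optimality}
\begin{theorem}\label{thm:rate}
Let $K\in[2,\infty]$. There are $n_0,c,C>0$, depending only on $\Theta$ and $K$, such that the following holds for all $n\ge n_0$ and every envelope $\rho$.
\begin{enumerate}
\item[(i)] For all $\theta\in\Theta$ and all noises in $\cN(\rho,K)$,
\[
\E|\widehat H_{\widehat k}-H|\le Cr_n(\theta),\qquad
\E|\widehat\sigma_{\widehat k}-\sigma|\le Cr_n(\theta)\log\big(e/r_n(\theta)\big).
\]
\item[(ii)] Every estimator $\widehat H$ satisfies
\[
\sup_{\theta\in\Theta}\ \sup_{\cN(\rho,K)}\PP\big(|\widehat H-H|\ge cr_n(\theta)\big)\ge\tfrac18 .
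\]
The same is true for $\sigma$, with $r_n\log(e/r_n)$ in place of $r_n$.
\end{enumerate}
\end{theorem}

The rectangle $\Theta$ may be arbitrarily small, so the lower bound is a local one. For $K<\infty$, its proof uses only Gaussian noises.

\begin{corollary}\label{cor}
Let $K<\infty$ and let $\rho$ be a fixed envelope with $\rho(0)>0$.
\begin{enumerate}
\item[(a)] $r_n\to0$ if and only if $\rho(j)\to0$.
\item[(b)] $r_n\asymp n^{-1/(4H+2)}$ if and only if $\rho(j)=O(j^{-\alpha_H})$.
\item[(c)] For $\rho_\alpha(j)=L(1+j)^{-\alpha}$ with $0<\alpha\le\alpha_H$, we have $r_n\asymp n^{-\alpha/(4H+2\alpha+1)}$.
\end{enumerate}
For uncorrelated noise, that is $\rho(j)=\tau_n^2\mathbf 1_{\{j=0\}}$ with $\tau_n^2\le n$,
\[
r_n\asymp\begin{cases}n^{-1/2}\vee(\tau_n^2/n)^{1/(4H+2)}&\text{if }K<\infty,\\ n^{-1/2}\vee(\tau_n^2/n)^{1/(4H+3)}&\text{if }K=\infty.\end{cases}
\]
\end{corollary}

\begin{proof}
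Part (a) and the last display are immediate from the definition of $k_*$. For (b), the bound $\bar\rho(k)\ge\rho(0)/k$ forces $k_*\ge cn^{2H/(2H+1)}$. When $k\asymp n^{2H/(2H+1)}$, we have $s_k\asymp1/k$ and $s_k\sqrt{k/n}\asymp k^{-\alpha_H}$, and both implications follow. For (c), we have
\begin{equation}\label{eq:poly}
\bar\rho_\alpha(k)\le C\sqrt{n/k}\,\rho_\alpha(k)\qquad\text{for }k\le C'n^{(4H+1)/(4H+2\alpha+1)}.
\end{equation}
For $\alpha\le1$ this follows from $\bar\rho_\alpha(k)\le Ck^{-\alpha}\log(ek)$. For $\alpha>1$ it amounts to $k^{2\alpha-1}\le Cn$, which holds because $\alpha\le\alpha_H$. It remains to solve $\sqrt{n/k}\,k^{-\alpha}\asymp s_k$.
\end{proof}

\section{Unknown covariance envelope}\label{sec:unknown}

\subsection{Adaptive estimation}
Let $t_n=\sqrt{\log\log n}$, and let $C_0$ be a large constant depending only on $\Theta$. Put
\[
I_k=\big\{x\in[H_-,H_+]:|x-\widehat H_k|\le C_0t_n\sqrt{k/n}\big\}.
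\]
Take the smallest $k\in\cD_n$ such that $\bigcap_{k'\ge k}I_{k'}$ is non-empty, and let $\check H$ be the midpoint of this intersection. This estimator uses neither $\rho$ nor $K$. Define
\begin{gather*}
k^\sharp=\min\{k:b(k)\le t_ns_k\},\qquad r_n^\sharp=t_n\sqrt{k^\sharp/n},\\
\bar r_n(H,\alpha)=\big(n^{-\alpha}(\log\log n)^{2H+\alpha}\big)^{1/(4H+2\alpha+1)}.
\end{gather*}

\begin{theorem}\label{thm:adapt}
\begin{enumerate}
\item[(i)] For every $K\in[2,\infty]$,
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup_\rho\ \sup_{\theta\in\Theta}\ \sup_{\cN(\rho,K)}\PP\big(|\check H-H|>xr_n^\sharp\big)=0.
\]
If $K<\infty$ and $\rho=\rho_\alpha$ with $\alpha\le\alpha_H$, then $r_n^\sharp=O(\bar r_n(H,\alpha))$.
\item[(ii)] For every $L>0$ and every non-degenerate compact interval $\mathcal I\subset(0,\infty)$, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\widehat H}\ \sup_{\alpha\in\mathcal I}\ \sup_{\theta\in\Theta}\ \sup_{\cN(\rho_\alpha,2)}\PP\big(|\widehat H-H|\ge c\,\bar r_n(H,\alpha)\big)\ge\tfrac12.
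\]
\end{enumerate}
\end{theorem}

\subsection{Construction of the efficient estimator}
From now on we write $p=2H+1$ and $c_H=\Gamma(2H+1)\sin(\pi H)$. A spectral density $f$ corresponds to the covariance $\frac1{2\pi}\int e^{it\lambda}f(\lambda)d\lambda$. Fourier transforms are $\hat\chi(z)=\int\chi(t)e^{itz}dt$, and similarly for sequences.

Choose $\omega_n\to\infty$ with $\omega_n\le\log\log n$. Let $U_1,U_2,U_3$ be independent uniform variables on $[0,1]$, independent of the data, and write $[x]_{\delta,i}=\delta\lfloor x/\delta+U_i\rfloor$. Define a block length $\ell$ and two integers by
\[
\log_2\ell=\big[\log_2(n^{2\check H/(2\check H+1)}/\omega_n)\big]_{1,1},\qquad J=\lceil\omega_n^2\rceil,\qquad T=\lfloor n/\ell\rfloor-J-2.
\]
With block means $\bar X_a$ of length $\ell$, put
\begin{gather*}
Y_a=\bar X_a-2\bar X_{a+1}+\bar X_{a+2},\qquad
\widehat\gamma_Y(h)=\frac1T\sum_{a=0}^{T-1}Y_aY_{a+|h|},\\
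\widehat s=\frac{Q_\ell}{\psi_\ell(\check H)},\qquad
\widetilde H=[\check H]_{(\ell/n)^{1/3},2},\qquad
\log\widetilde\beta=\Big[\log\frac{\widehat\gamma_Y(0)}{6\widehat s}\Big]_{1/\log n,3}.
\end{gather*}
As in \cite[Section 6]{Szy22}, the block means of $Z/\sqrt{s_\ell}$ have on $[-\pi,\pi]$ the generalised spectral density
\begin{equation}\label{eq:FH}
F_H(\lambda)=c_H\sum_{j\in\mathbb Z}N_\ell(\lambda+2\pi j)|\lambda+2\pi j|^{-p},\qquad N_\ell(x)=\frac{\sin^2(x/2)}{\ell^2\sin^2(x/(2\ell))}.
\end{equation}

Let $\mathcal A$ be the space of even real sequences $A$, supported in $\{2\le|h|\le J\}$, with $\sum A_h=\sum h^2A_h=0$. For $A\in\mathcal A$ we have $\hat A=(2-2\cos\lambda)^2\hat w$, where $w$ is even and supported in $\{|h|\le J\}$. Set
\[
S(A)=\sum_hw_h\widehat\gamma_Y(h),\qquad m_A(H)=\frac1{2\pi}\int_{-\pi}^\pi\hat AF_H.
\]
We choose $A$ as the solution of the quadratic programme
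\begin{equation}\label{eq:prog}
\min\Big\{\frac1\pi\int_{-\pi}^\pi\hat A^2\big(F_{\widetilde H}+\widetilde\beta\big)^2:\ A\in\mathcal A,\ m_A(\widetilde H)=0,\ m_A'(\widetilde H)=1\Big\}.
\end{equation}
Let $d_n(H)=\bar r_n(H,\alpha_H)$. The estimator $\widehat H^\opt$ is the projection of $\widetilde H+S(A)/\widehat s$ on the interval with centre $\check H$ and radius $d_n(\check H)$, and
\[
\widehat\sigma^\opt=\widehat s^{\,1/2}(n/\ell)^{\widehat H^\opt}.
\]
If some step is undefined, we take $(\check H,\sigma_-)$. Because of the projection, $\widehat H^\opt$ also has the optimal adaptive rate $\bar r_n(H,\alpha)$ on $\cN(\rho_\alpha,K)$ for $K<\infty$ and $\alpha\le\alpha_H$.

\subsection{Central limit theorem and optimality}
Fix an envelope $\rho$, an interior point $\theta$ of $\Theta$, and $\tau>0$. We call a sequence of parameters and noises $(\theta_n,\xi^n)$ \emph{admissible} if:
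\begin{itemize}
\item $|\theta_n-\theta|\log n\to0$;
\item $\xi^n_j=\sum_{u\in\mathbb Z}\nu^n_{j-u}e^n_u$, where $\nu^n$ is square summable and the $e^n_u$, $u\in\mathbb Z$, are independent and standardised, with fourth moments bounded in $u$ and $n$;
\item the autocovariance $\gamma_n$ of $\xi^n$ is summable, $|\gamma_n(j)|\le\rho(|j|)$, and $\sum_j\gamma_n(j)\to\tau^2$.
\end{itemize}
Put $\varkappa=(\tau^2/(c_H\sigma^2))^{1/p}$ and
\[
V_*=\varkappa\,\frac{p^4(p-1)\sin^3(\pi/p)}{2\big(\pi^2(p-1)^2-p^2\sin^2(\pi/p)\big)}.
\]

\begin{theorem}\label{thm:clt}
\begin{enumerate}
\item[(i)] Suppose that $\rho(j)=o(j^{-\alpha_H})$, and that $\omega_n$ grows slowly enough that
\begin{equation}\label{eq:omega}
\omega_n^{3+\alpha_H}\sup_{j\ge n^{H/2}}j^{\alpha_H}\rho(j)\to0.
\end{equation}
Then, along every admissible sequence,
\[
n^{1/(4H+2)}\Big(\widehat H^\opt-H_n,\ \frac{\widehat\sigma^\opt-\sigma_n}{\log n}\Big)\to\Big(\mathsf G,\ \frac{\sigma}{2H+1}\mathsf G\Big)
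\]
in distribution, where $\mathsf G\sim N(0,V_*)$.
\item[(ii)] Suppose that $\tau^2\le\rho(0)$, and that for some estimator $n^{1/(4H+2)}(\widehat H-H_n)\to N(0,V)$ along every admissible sequence of Gaussian noises. Then $V\ge V_*$. If moreover $\limsup_j j^{\alpha_H}\rho(j)>0$, then $V>V_*$.
\end{enumerate}
\end{theorem}

The choice $\omega_n=\log\log n$ satisfies \eqref{eq:omega} whenever $\rho(j)=O(j^{-\alpha})$ for some $\alpha>\alpha_H$. A single estimator is thus efficient above the critical exponent and has the optimal adaptive rate below it.

\section{Proof of the upper bounds in Theorems \ref{thm:rate} and \ref{thm:adapt}}\label{sec:upper}

Unless stated otherwise, constants depend only on $\Theta$ and $K$.

\subsection{Key lemmas}
\begin{lemma}\label{lem:psi}
On $[H_-,H_+]$, the functions $\psi_k$ are Lipschitz, bounded and bounded away from zero, uniformly in $k$.
\end{lemma}

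\begin{proof}
Only the lower bound needs a proof. Write $\Phi(x)=\E|x+U|^{2H}$, where $U$ is symmetric and $|U|\le1$. For $y\ge4$, the binomial series gives
\[
\frac{d^2}{dy^2}\Phi(\sqrt y)=y^{H-2}\sum_{j\ge0}\binom{2H}{2j}(j-H)(j+1-H)\,\E U^{2j}\,y^{-j}.
\]
The term $j=0$ of the sum is $-H(1-H)$. For $j\ge1$ we have
\[
\Big|\binom{2H}{2j}\Big|(j-H)(j+1-H)\le(j+1)H(1-H).
\]
This is direct for $j=1$, and it follows from $|\binom{2H}{2j}|\le H(1-H)/j$ for $j\ge2$. Since $\sum_{j\ge1}(j+1)4^{-j}=7/9$, the second derivative is at most $-\frac29H(1-H)y^{H-2}$. As $36=\frac23\cdot4+\frac13\cdot100$, this uniform concavity bounds $\Phi(6)-\frac23\Phi(2)-\frac13\Phi(10)$ from below.
\end{proof}

\begin{lemma}\label{lem:Q}
For $k\in\cD_n$ we can write $Q_k=s_k\psi_k(H)+G_k+R_k$, where
\begin{gather*}
\PP\big(|G_k|>Cs_k(\sqrt{xk/n}+xk/n)\big)\le2e^{-x}\qquad(x>0),\\
\E|R_k|\le C\sqrt{k/n}\,\big(b(k)+\sqrt{s_kb(k)}\big).
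\end{gather*}
The constant in the first line does not depend on $K$. The same holds for $Q'_k$, with centring $4^Hs_k\psi_k(H)$.
\end{lemma}

\begin{proof}
Write $Q_k=\Delta^\top B\Delta$ with $B$ symmetric and $\|B\|_\op\le1/T$, and split $\Delta=\Delta(Z)+\Delta(\xi)$. The covariance of $\Delta(Z)$ at lag $h$ is $s_k$ times an average of fourth differences of $-\frac12|x|^{2H}$. It is therefore at most $Cs_k(1+|h|)^{2H-4}$ in absolute value, and $\|\Cov\Delta(Z)\|_\op\le Cs_k$. The Hanson--Wright inequality \cite{RV13} gives the bound for $G_k=Q_k(Z)-s_k\psi_k(H)$.

Two block means of $\xi$ have covariance at most $2\bar\rho(k)$ in absolute value. The bound improves to $\rho(k)$ when their indices differ by at least two. With $\Xi_\Delta=\Cov\Delta(\xi)$, we obtain
\[
|\E Q_k(\xi)|\le16\rho(k),\qquad\Tr\Xi_\Delta\le CT\bar\rho(k),\qquad
\|\Xi_\Delta\|_F^2\le C\big(T\bar\rho(k)^2+T^2\rho(k)^2\big).
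\]
The cross term $2\Delta(Z)^\top B\Delta(\xi)$ has second moment at most $Cs_k\bar\rho(k)/T$, and $\bar\rho(k)\le b(k)$. If $K<\infty$, then \eqref{eq:four} gives $\Var Q_k(\xi)\le K\|\Xi_\Delta\|_F^2/T^2$, so that
\[
\E|Q_k(\xi)|\le C\big(T^{-1/2}\bar\rho(k)+\rho(k)\big).
\]
If $K=\infty$, we use $\E|Q_k(\xi)|\le\Tr\Xi_\Delta/T\le C\bar\rho(k)$. In both cases the bound is $C\sqrt{k/n}\,b(k)$.

Finally, $(Z_{2i})_i$ has the law of $2^H(Z_i)_i$, and $(\xi_{2i})_i$ satisfies \eqref{eq:env} and \eqref{eq:four}. This proves the claim for $Q'_k$.
\end{proof}

Let
\[
\delta_k=\Big|\frac{Q_k}{s_k\psi_k(H)}-1\Big|+\Big|\frac{Q'_k}{4^Hs_k\psi_k(H)}-1\Big|.
\]
Considering separately $\delta_k\le1/2$ and $\delta_k>1/2$, Lemma \ref{lem:psi} gives
\begin{equation}\label{eq:err}
|\widehat H_k-H|\le C\delta_k,\qquad|\widehat\sigma_k-\sigma|\le C\delta_k\log(n/k).
\end{equation}
Lemma \ref{lem:Q} gives
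\begin{equation}\label{eq:delta}
\E\delta_k\le C\sqrt{k/n}\,\big(1+b(k)/s_k\big).
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm:rate}(i)}
Let $k_1$ be the smallest power of two such that $k_1\ge k_*$ and $s_{k_1}\psi_{k_1}(H)\ge2s_{k_*}$. Then $k_1\le Ck_*$. If $k_1\notin\cD_n$, then $r_n\ge c$ and there is nothing to prove. Otherwise $b(k_1)\le s_{k_1}\psi_{k_1}(H)/2$, and so
\[
\PP(\widehat k>k_1)\le\PP(\delta_{k_1}\ge1/2)\le Cr_n.
\]
Let $k\le k_1$ be a power of two. If $b(k)\le2s_k\psi_k(H)$, then $\E\delta_k\le C\sqrt{k/n}$. If not, then $\widehat k=k$ implies $|Q_k-s_k\psi_k(H)|\ge b(k)/2$. By \eqref{eq:delta} and Markov's inequality, this has probability at most $C\sqrt{k/n}$. Since the estimators are bounded,
\[
\E|\widehat H_{\widehat k}-H|\le Cr_n+C\sum_{k\in\cD_n,\,k\le k_1}\sqrt{k/n}\le Cr_n.
\]
For $\sigma$, each term of the sum carries an extra factor $\log(n/k)$, and the total is at most $Cr_n\log(e/r_n)$. \qed

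\subsection{Completion of the proof of Theorem \ref{thm:adapt}(i)}
Apply the first bound of Lemma \ref{lem:Q} at level $2t_n^2$. Outside an event of probability $O(1/\log n)$, we have $|G_k|\le Cs_kt_n\sqrt{k/n}$ for all $k\in\cD_n$ with $t_n\sqrt{k/n}\le1$.

For $k\ge k^\sharp$ we have $b(k)\le t_ns_k(k^\sharp/k)^{2H}$. Hence
\[
\PP\big(|R_k|>s_kt_n\sqrt{k/n}\big)\le C(k^\sharp/k)^H.
\]
The same bounds hold for $Q'_k$. Let $y\ge1$. Summing over dyadic scales and using \eqref{eq:err}, we find that $H\in I_k$ for all $k\ge yk^\sharp$, except with probability $Cy^{-H_-}+O(1/\log n)$. Here $C_0$ depends only on $\Theta$, and the inclusion is trivial when $t_n\sqrt{k/n}>1$. On this event $\check H$ and $H$ both lie in $I_k$ for the first such $k$, so $|\check H-H|\le C\sqrt y\,r_n^\sharp$. If $\cD_n$ contains no such $k$, this inequality is trivial.

For the polynomial envelope, put
\begin{equation}\label{eq:kalpha}
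k(\alpha)=\big(n^{2H+1/2}/t_n\big)^{1/(2H+1/2+\alpha)}.
\end{equation}
This number solves $k^{-\alpha}=t_n(k/n)^{2H+1/2}$, and $\bar r_n(H,\alpha)=t_n\sqrt{k(\alpha)/n}$. By \eqref{eq:poly}, $k^\sharp=O(k(\alpha))$. \qed

\section{Proof of the lower bounds in Theorems \ref{thm:rate} and \ref{thm:adapt}}\label{sec:lower}

\subsection{Outline of the proof and notation}
We decompose the signal into scales. If $H$ is increased slightly while the energy at scale $k$ is kept fixed, the energy lost at smaller scales is that of a $k$-dependent noise. We show that adding this noise makes the change nearly undetectable. We then show that the envelope leaves room either to add this noise or to mask its absence.

For $\Sigma$ positive definite, let $\|D\|_\Sigma=\|\Sigma^{-1/2}D\Sigma^{-1/2}\|_F$. Since $d-\log(1+d)\le d^2$ for $d\ge-1/2$,
\begin{equation}\label{eq:KL}
\KL\big(N(0,\Sigma+D)\,\|\,N(0,\Sigma)\big)\le\tfrac12\|D\|_\Sigma^2\qquad\text{if }D\succeq-\Sigma/2.
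\end{equation}
When all vectors under comparison vanish at time $0$, we delete that coordinate.

For $\bc\in\mathbb C^{n+1}$, write $P(\lambda)=\sum_jc_je^{ij\lambda}$. The harmonisable representation of $W^H$ reads
\[
\E|\bc\cdot Z|^2=\frac1{2\pi}\int_\R|P(\lambda)-P(0)|^2f_\theta(\lambda)d\lambda,\qquad f_\theta(\lambda)=c_H\sigma^2n^{-2H}|\lambda|^{-p}.
\]
We set $\epsilon_0=\min(H_-,1-H_+)/10$, so that $2\epsilon_0+(2H-1)_+<1$.

\subsection{Key lemmas}
\begin{lemma}\label{lem:hs}
Let $\bc\mapsto q_\bc$ be a linear map from a subspace of $\mathbb C^{n+1}$ to functions on an interval, and let $\varpi\ge0$. Suppose that on this subspace
\begin{gather*}
\frac1{2\pi}\int|q_\bc|^2\varpi\le\bc^*\Sigma\bc,\qquad
|q_\bc(\lambda)|^2\varpi(\lambda)\le\Lambda(\lambda)\,\bc^*\Sigma\bc,\\
\bc^*D\bc=\frac1{2\pi}\int|q_\bc|^2u\varpi.
\end{gather*}
Then the form $D$, restricted to the subspace, has squared Hilbert--Schmidt norm relative to $\Sigma$ at most $\frac1{2\pi}\int u^2\Lambda$.
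\end{lemma}

\begin{proof}
Take a $\Sigma$-orthonormal basis $(\bc_i)$. The first hypothesis implies that the $q_{\bc_i}$ satisfy Bessel's inequality in $L^2(\varpi/2\pi)$. Hence $\sum_j|\bc_j^*D\bc_i|^2\le\frac1{2\pi}\int|q_{\bc_i}|^2u^2\varpi$. The second hypothesis gives $\sum_i|q_{\bc_i}|^2\varpi\le\Lambda$. Sum over $i$.
\end{proof}

\begin{lemma}\label{lem:eval}
\begin{enumerate}
\item[(a)] There is a function $\Omega$, depending only on $H$, such that
\[
|P(\lambda)-P(0)|^2f_\theta(\lambda)\le n\,\Omega(n\lambda)\,\E|\bc\cdot Z|^2,
\]
with $\Omega(z)\le C(1+1/|z|)^{(2H-1)_+}$ and $\limsup_{|z|\to\infty}\Omega(z)\le1$.
\item[(b)] If $\varpi(\lambda)$ is proportional to $(1+m|\lambda|)^{-2}$ with $0<m\le n$, then $|P(\lambda)|^2\varpi(\lambda)\le Cn\int_\R|P|^2\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be equal to one on $[0,1]$. Both $P$ and $q(\lambda)=(P(\lambda)-P(0))/(i\lambda)$ are Fourier transforms of measures on $[0,n]$. They are therefore unchanged by convolution with $\frac n{2\pi}\hat\chi(n\,\cdot)$. The Cauchy--Schwarz inequality for $q$, with weight $\lambda^2f_\theta(\lambda)$, proves (a) with
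\[
\Omega(z)=\inf_\chi\frac1{2\pi}\int|\hat\chi(y)|^2\,|1-y/z|^{2H-1}dy.
\]
For fixed $\chi$, this integral is at most $C(1+1/|z|)^{(2H-1)_+}$, because $\hat\chi$ decreases rapidly and $2H-1>-1$. As $|z|\to\infty$ it tends to $\int\chi^2$, which can be taken arbitrarily close to one. For (b), apply the same argument to $P$ and use $\varpi(\lambda)\le(1+n|\lambda-\lambda'|)^2\varpi(\lambda')$.
\end{proof}

We shall also use an elementary bound. Let $Y$ be a random vector, $\eta_0$ a variable with variance $v$, $u$ a deterministic vector, and $w=\Cov(Y,\eta_0)$. Then
\[
\Cov(Y+\eta_0u)-\Cov(Y)=uw^\top+wu^\top+vuu^\top.
\]
If $|\bc\cdot w|^2\le Cv\,\bc^*\Sigma\bc$ and $v|\bc\cdot u|^2\le C\delta\,\bc^*\Sigma\bc$ for all $\bc$, with $\delta\le1$, it follows that
\begin{equation}\label{eq:shift}
\|\Cov(Y+\eta_0u)-\Cov(Y)\|_\Sigma\le C\sqrt\delta.
\end{equation}

Fix an even function $\kappa\in C_c^\infty((-1,1))$ with $\kappa(0)=1$ and $\hat\kappa\ge0$; in particular $|\kappa|\le1$. The covariance $\kappa(\cdot/y)$ has spectral density $y\hat\kappa(y\lambda)$, and
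\[
f_\theta(\lambda)=\int_0^\infty y\hat\kappa(y\lambda)\mu_\theta(y)dy,\qquad\mu_\theta(y)=a_H\sigma^2n^{-2H}y^{2H-1},
\]
where $a_H=c_H/\int_0^\infty z^{2H}\hat\kappa(z)dz$ is smooth and positive.

Let $\theta$ be the centre of $\Theta$, let $1\le k\le n$, and let $\epsilon>0$ be small. Define $\theta'=(H',\sigma')$ by
\begin{equation}\label{eq:alt}
H'=H+\epsilon,\qquad\sigma'=\sigma(n/k)^\epsilon(a_H/a_{H'})^{1/2}.
\end{equation}
Then $\mu_{\theta'}(y)=\mu_\theta(y)(y/k)^{2\epsilon}$. Let $Z'$ be the signal with parameter $\theta'$.

For $0\le y_1\le y_2\le k$, let $\eta^{y_1,y_2}$ be a stationary Gaussian process with covariance
\[
t\mapsto\int_{y_1}^{y_2}(\mu_\theta-\mu_{\theta'})(y)\,\kappa(t/y)dy.
\]
Write $\eta=\eta^{0,k}$ and $\eta^\circ_j=\eta_j-\eta_0\kappa(j/k)$. This correction at the origin is needed only because $Z_0=0$. We have
\[
v:=\Var\eta_0=a_Hs_k\Big(\frac1{2H}-\frac1{2H'}\Big)\le C\epsilon s_k.
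\]
The covariances of $\eta^\circ$ are bounded by $4v$ and vanish at lags $k$ and larger. Processes that are added together below are independent unless they are built from one another.

\begin{proposition}\label{prop:mimic}
For $\epsilon$ smaller than a constant, $\KL(Z'+\eta^\circ\,\|\,Z)\le C(\epsilon^2n/k+\epsilon)$.
\end{proposition}

\begin{proof}
Let $\Sigma=\Cov Z$ and $Y=Z'+\eta-\eta_0$. The process $Y$ vanishes at $0$ and has stationary increments, with spectral density $f_\theta+R$, where
\[
R(\lambda)=\int_k^\infty y\hat\kappa(y\lambda)(\mu_{\theta'}-\mu_\theta)(y)dy\ge0.
\]
With $x=k|\lambda|$ and $2\epsilon\le\epsilon_0$,
\[
\frac R{f_\theta}(\lambda)=\frac{a_H}{c_H}\int_x^\infty\big((z/x)^{2\epsilon}-1\big)z^{2H}\hat\kappa(z)dz\le\frac{C\epsilon}{x^{\epsilon_0}(1+x)}.
\]
Apply Lemma \ref{lem:hs} with $q_\bc=P-P(0)$ and $\varpi=f_\theta$. Lemma \ref{lem:eval}(a) and $n\ge k$ give
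\[
\|\Cov Y-\Sigma\|_\Sigma^2\le C\epsilon^2\frac nk\int_0^\infty\frac{(1+1/x)^{(2H-1)_+}}{x^{2\epsilon_0}(1+x)^2}dx\le C\epsilon^2\frac nk.
\]

Next, $Z'+\eta^\circ=Y+\eta_0u$ with $u_j=1-\kappa(j/k)$. The spectral density of $\eta$ is at most $f_\theta$. Hence $w=\Cov(\eta-\eta_0,\eta_0)$ satisfies $|\bc\cdot w|^2\le v\,\bc^*\Sigma\bc$. Moreover,
\begin{align*}
|\bc\cdot u|^2&=\Big|\frac1{2\pi}\int(P(\lambda)-P(0))k\hat\kappa(k\lambda)d\lambda\Big|^2\\
&\le\bc^*\Sigma\bc\int\frac{k^2\hat\kappa(k\lambda)^2}{2\pi f_\theta(\lambda)}d\lambda\le\frac C{s_k}\bc^*\Sigma\bc.
\end{align*}
So \eqref{eq:shift} applies with $\delta=\epsilon$. Since $\Cov Y\succeq\Sigma$, we conclude by \eqref{eq:KL}.
\end{proof}

\begin{proposition}\label{prop:mask}
Suppose that $\bar\rho(k)>0$ and that $\delta=v/\bar\rho(k)\le1/4$. There are Gaussian noises $\zeta$ and $\zeta'$ with envelope $\rho$ such that $\Xi=\Cov\zeta'$ is positive definite and $\widetilde\Xi=\Cov(\zeta+\eta^\circ)$ satisfies
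\[
\widetilde\Xi\preceq(1+C\sqrt\delta)\,\Xi,\qquad\|\widetilde\Xi-\Xi\|_\Xi\le C\big(\delta\sqrt{n/k}+\sqrt\delta\big).
\]
\end{proposition}

\begin{proof}
Let $m\le k$ be the smallest integer with $\sum_{j<m}\rho(j)\ge k\bar\rho(k)/2$. Then $\sum_{j=m-1}^{k-1}\rho(j)\ge k\bar\rho(k)/2$, so $\rho(m-1)\ge\bar\rho(k)/2$. Since $\rho$ is nonincreasing, we can write
\[
\rho(j)\mathbf 1_{\{j<m\}}=\sum_{l=1}^md_l\mathbf 1_{\{j<l\}},\qquad d_l\ge0,\qquad\sum_lld_l\ge k\bar\rho(k)/2.
\]
Let $\zeta$ be stationary Gaussian with covariance $\frac12\sum_ld_l(1-|t|/l)_+^2$. At integer lags this lies between $0$ and $\rho/2$. The Fourier transform of $(1-|t|)_+^2$ is $4(z-\sin z)/z^3\ge c(1+|z|)^{-2}$. The spectral density of $\zeta$ on $\R$ is therefore at least
\[
\varpi(\lambda)=c\,k\bar\rho(k)(1+m|\lambda|)^{-2}.
\]
Put $\zeta'=\zeta+\eta^{0,m}$. The covariances of $\eta^{0,m}$ vanish from lag $m$ on, and they are bounded by $v\le\rho(m-1)/2$. Hence $\zeta'$ has envelope $\rho$.

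Realise $\eta$ as $\eta^{0,m}+\eta^{m,k}$, so that
\[
\zeta+\eta^\circ=\zeta'+\eta^{m,k}-\eta_0\kappa(\cdot/k).
\]
Let $g$ be the spectral density of $\eta^{m,k}$. As $\hat\kappa(z)\le C(1+|z|)^{-4}$,
\[
\frac g\varpi(\lambda)\le\frac C{k\bar\rho(k)}\int_m^k\frac{y}{(1+y|\lambda|)^2}(\mu_\theta-\mu_{\theta'})(y)dy.
\]
Thus $\|g/\varpi\|_\infty\le C\delta$ and $\|g/\varpi\|_1\le C\delta/k$. The first bound gives $\Cov\eta^{m,k}\preceq C\delta\,\Xi$. The two together, with Lemmas \ref{lem:hs} and \ref{lem:eval}(b), give $\|\Cov\eta^{m,k}\|_\Xi^2\le C\delta^2n/k$. Finally,
\[
\Big|\sum_jc_j\kappa(j/k)\Big|^2\le\bc^*\Xi\bc\int\frac{k^2\hat\kappa(k\lambda)^2}{2\pi\varpi(\lambda)}d\lambda\le\frac C{\bar\rho(k)}\bc^*\Xi\bc.
\]
So \eqref{eq:shift} applies to $Y=\zeta'+\eta^{m,k}$, and both claims follow.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:rate}(ii)}
Take
\[
k=1\vee\min\big(k_*(\theta)-1,\lfloor n/C_1\rfloor\big),\qquad\epsilon=c_0\sqrt{k/n},
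\]
with $C_1$ large, $c_0$ small and $n\ge C_1$. Then $\sqrt{k/n}\asymp r_n(\theta)$. By \eqref{eq:alt},
\[
\log(\sigma'/\sigma)=\epsilon\big(\log(n/k)+O(1)\big).
\]
Hence $\theta'\in\Theta$, and the separations in $H$ and in $\sigma$ have orders $r_n(\theta)$ and $r_n(\theta)\log(e/r_n(\theta))$. Also $s_j(\theta')\ge s_j(\theta)/2$ for $j\ge k$, which gives $r_n(\theta')\le Cr_n(\theta)$.

By the two-point method, it is enough to find noises $\xi,\xi'$ in $\cN(\rho,K)$ such that $Z+\xi$ and $Z'+\xi'$ are at total variation distance at most $3/4$. We say that two laws are \emph{close} if their distance tends to zero with $c_0$, uniformly in $n$ and $\rho$. By Proposition \ref{prop:mimic} and Pinsker's inequality, $Z$ and $Z'+\eta^\circ$ are close. Note that $v\le Cc_0s_k\sqrt{k/n}$. If $k_*\ge2$, then $b(k)>s_k$, so one of the following four cases occurs.

\emph{Case 1: $k_*=1$.} Then $k=1$, and $\eta^\circ_1,\dots,\eta^\circ_n$ are independent with variance $v$. Since $f_{\theta'}\ge cs_1$ on $[-\pi,\pi]$, Parseval's identity gives $\Cov Z'\succeq cs_1I$. By \eqref{eq:KL}, the divergence of $Z'+\eta^\circ$ from $Z'$ is at most $Cn\epsilon^2=Cc_0^2$. Take $\xi=\xi'=0$.

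\emph{Case 2: $K<\infty$ and $\rho(k)\ge\frac12s_k\sqrt{k/n}$.} Then $4v\le\rho(k)$, so $\eta^\circ$ has envelope $\rho$. Take $\xi=0$ and $\xi'=\eta^\circ$.

\emph{Case 3: $K<\infty$ and $\bar\rho(k)\ge s_k/2$.} In Proposition \ref{prop:mask} we have $\delta\le Cc_0\sqrt{k/n}$, so $\zeta'$ and $\zeta+\eta^\circ$ are close. Take $\xi=\zeta$ and $\xi'=\zeta'$. Then $Z+\zeta$ is close to $Z'+\eta^\circ+\zeta$, which is close to $Z'+\zeta'$.

\emph{Case 4: $K=\infty$ and $\bar\rho(k)\ge s_k\sqrt{k/n}$.} Now $\delta\le Cc_0$, so $\widetilde\Xi\preceq2\Xi$. Take $\xi=\zeta$, and let $\xi'$ have the law
\[
\tfrac12N(0,\widetilde\Xi)+\tfrac12N(0,2\Xi-\widetilde\Xi).
\]
Its covariance is $\Xi$, so it belongs to $\cN(\rho,\infty)$. The first component gives observations close to $Z+\zeta$. The total distance is thus at most $3/4$ for $c_0$ small. \qed

\subsection{Completion of the proof of Theorem \ref{thm:adapt}(ii)}
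As $\alpha$ runs over $\mathcal I$, the number $k(\alpha)$ of \eqref{eq:kalpha} passes through $q\asymp\log n$ powers of four, say $k_i=k(\alpha_i)$. Apply \eqref{eq:alt} with $k=k_i$ and
\[
\epsilon_i=c_0t_n\sqrt{k_i/n}=c_0\bar r_n(H,\alpha_i).
\]
For large $n$, the resulting parameters $\theta_i$ belong to $\Theta$. The noise $\eta^\circ$ attached to $\theta_i$ has covariances bounded by $C\epsilon_is_{k_i}\le Cc_0k_i^{-\alpha_i}$, which vanish from lag $k_i$ on. It therefore belongs to $\cN(\rho_{\alpha_i},2)$ for $c_0$ small.

By Proposition \ref{prop:mimic}, each of these $q$ laws of the data has divergence at most $Cc_0^2t_n^2+o(1)\le\frac14\log q$ from the law of $Z$. By Fano's inequality, every test between them has maximal error probability at least $3/4-o(1)$. The intervals with centre $H+\epsilon_i$ and radius $\epsilon_i/4$ are disjoint, and $\bar r_n(H+\epsilon_i,\alpha_i)\sim\bar r_n(H,\alpha_i)$ uniformly in $i$. The result follows. \qed

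\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

\subsection{Outline of the proof}
Constants may now depend on the fixed quantities in the theorem and on the admissible sequence. In $L^2(\R)$, define
\[
g_0(x)=\frac1{1+|x|^p},\qquad g_1(x)=-\frac{2\log|x|}{1+|x|^p},\qquad g_*=g_1+a_*g_0,
\]
where $a_*$ is chosen so that $g_*\perp g_0$. We have
\[
\int_0^\infty\frac{x^s\,dx}{(1+x^p)^2}=\frac1p\,\Gamma\Big(\frac{s+1}p\Big)\Gamma\Big(2-\frac{s+1}p\Big).
\]
Differentiating the logarithm of this identity twice at $s=0$ and using the reflection formula, we get
\[
\frac{\|g_*\|^2}{4\pi}=\frac{2(p-1)}{p^2\sin(\pi/p)}\Big(\frac{\pi^2}{p^2\sin^2(\pi/p)}-\frac1{(p-1)^2}\Big).
\]
Hence $V_*=4\pi\varkappa/\|g_*\|^2$.

For (i), we first show that the constraint $A_0=A_{\pm1}=0$, which removes the short-range covariances of the noise, has no asymptotic cost. For (ii), we perturb the noise in a direction that reduces $\|g_*\|$.

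\subsection{The quadratic programme}
\begin{lemma}\label{lem:prog}
Let $\widetilde H\to H$ and $\widetilde\beta$ be deterministic sequences, and put $\widetilde p=2\widetilde H+1$ and $M=(\widetilde\beta/c_{\widetilde H})^{1/\widetilde p}$. If $M\to\infty$ and $J/M\to\infty$, then \eqref{eq:prog} is eventually feasible and its value is equivalent to $4\pi M/\|g_*\|^2$.
\end{lemma}

\begin{proof}
Write $\widetilde F=F_{\widetilde H}+\widetilde\beta$. For $|x|\le\pi M$ put
\begin{gather*}
u_A(x)=\frac{(\hat A\widetilde F)(x/M)}{2\pi M},\qquad
g_{0,n}(x)=\frac{F_{\widetilde H}}{\widetilde F}(x/M),\\
g_{1,n}(x)=\frac{\partial_HF_{\widetilde H}}{\widetilde F}(x/M)-\big(\partial_H\log c_{\widetilde H}+2\log M\big)g_{0,n}(x),
\end{gather*}
and extend these functions by zero. The programme minimises $4\pi M\|u_A\|^2$ subject to $\langle u_A,g_{0,n}\rangle=0$ and $\langle u_A,g_{1,n}\rangle=1$.

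In \eqref{eq:FH}, the sum over $j\ne0$ and its derivatives in $H$ are bounded, uniformly in $\ell$. Its contribution to $g_{i,n}$ has squared norm $O(M^{1-2\widetilde p}\log^2M)=o(1)$. Also $4/\pi^2\le N_\ell\le1$ on $[-\pi,\pi]$, and $N_\ell(\lambda)\to1$ as $\lambda\to0$, uniformly in $\ell$. Dominated convergence gives $g_{i,n}\to g_i$ in $L^2$.

We claim that the orthogonal projections on $\{u_A:A\in\mathcal A\}$ converge strongly to the identity on even functions. Let $\Psi\in C_c^\infty(\R)$ be even, with $\Psi^{(4)}=0$ near zero. Let $A$ be the central fourth difference of $w_h=M^3\Psi(h/M)$. Then $A\in\mathcal A$ for large $n$. By Poisson's formula,
\[
\hat A(x/M)=\big(2M\sin(x/2M)\big)^4\sum_j\hat\Psi(x+2\pi Mj).
\]
This tends to $x^4\hat\Psi(x)$ and is bounded by $Cx^4(1+|x|)^{-6}$ for $|x|\le\pi M$. Therefore $2\pi Mu_A/\widetilde\beta\to(x^4+|x|^{4-p})\hat\Psi$ in $L^2$.

Suppose that an even $g\in L^2$ is orthogonal to all these limits. The Fourier transform of the tempered function $(x^4+|x|^{4-p})g$ is then supported at the origin, so this function is an even polynomial. Its degree is at most two because $g\in L^2$. Choosing $\Psi(t)$ equal to $1$, and then to $t^2$, near zero shows that both coefficients vanish. This proves the claim.

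The Gram matrix of the projections of $g_{0,n},g_{1,n}$ thus converges to that of $g_0,g_1$. The constrained minimum of $\|u_A\|^2$ is the second diagonal entry of its inverse, which tends to $\|g_*\|^{-2}$.
\end{proof}

\subsection{Completion of the proof of part (i)}
Write $r=n^{-1/(4H+2)}$, $\omega=\omega_n$ and $d_n=d_n(H)$. Then $r=o(d_n)$ and $d_n\le t_nr$. The quantities $s_k$ are evaluated at $\theta_n$; they are equivalent to their values at $\theta$, uniformly in $1\le k\le n$.

\emph{Step 1: the pilot estimators.} The number $k(\alpha_H)$ of \eqref{eq:kalpha} is $o(n^{2H/p})$. For fixed $\delta>0$ and $k\sim\delta k(\alpha_H)$, both $\bar\rho(k)=O(1/k)$ and $\sqrt{n/k}\,\rho(k)$ are therefore $o(\sqrt{n/k}\,k^{-\alpha_H})=o(t_ns_k)$. Hence $k^\sharp=o(k(\alpha_H))$, and Theorem \ref{thm:adapt}(i) gives
\[
\check H-H_n=o_\PP(d_n).
\]

If $x$ is deterministic and $\widehat x$ is independent of $U_i$, then
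\[
\PP\big([\widehat x]_{\delta,i}\ne[x]_{\delta,i}\big)\le\E\big(1\wedge|\widehat x-x|/\delta\big).
\]
With probability tending to one, $\ell$ is thus the value obtained with $H$ in place of $\check H$, and $\widetilde H$ is the value obtained with $H_n$ in place of $\check H$. We replace them by these values and condition on $U_1,U_2$. Then
\[
\ell\asymp n^{2H/p}/\omega,\qquad|\widetilde H-H_n|\le Cr^{2/3},\qquad\beta:=\frac{\tau^2}{\ell s_\ell}\asymp\omega^p.
\]
Since $b(\ell)/s_\ell\le C\omega^C$, the bound \eqref{eq:delta} and Lemma \ref{lem:psi} give
\begin{equation}\label{eq:shat}
\widehat s/s_\ell-1=O_\PP(\omega^Cr+d_n)=o_\PP(r\log n).
\end{equation}

The block means of the noise have autocovariance
\[
\bar\gamma(h)=\frac1\ell\sum_j\big(1-|j-h\ell|/\ell\big)_+\gamma_n(j).
\]
Hence $\ell\sum_h\bar\gamma(h)\to\tau^2$ and $\ell\sum_{h\ne0}|\bar\gamma(h)|\le\sum_j(1\wedge|j|/\ell)\rho(|j|)\to0$. It follows that $Y/\sqrt{s_\ell}$ has spectral density $(2-2\cos\lambda)^2F$, where
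\[
F=F_{H_n}+\beta(1+o(1))\quad\text{uniformly on }[-\pi,\pi].
\]
This spectral density is bounded by $C\beta$. Using $\rho(j)\le C/j$ and the decay of the signal covariances, the corresponding autocovariance satisfies $|\gamma_Y(d)|\le C\beta/(1+|d|)$.

In particular $\E\widehat\gamma_Y(0)/(6s_\ell)\sim\beta$. As the data are a linear image of independent variables with bounded fourth moments, $\widehat\gamma_Y(0)$ has relative fluctuations $O_\PP(T^{-1/2})$. By the rounding argument and \eqref{eq:shat}, we may also condition on $U_3$ and treat $\widetilde\beta\sim\beta$ as deterministic. The sequence $A$ is now deterministic, and all the estimates below are uniform in $U_1,U_2,U_3$.

\emph{Step 2: the mean.} We have $M\sim(\beta/c_H)^{1/p}\asymp\omega$, so Lemma \ref{lem:prog} applies. Also $M/T\sim\varkappa r^2$. The value of \eqref{eq:prog} is at least $2\widetilde\beta^2\|A\|_2^2$. Hence $\|A\|_2\le C$, $\|A\|_1\le C\omega$, and $\|w\|_1\le CJ^4\|A\|_1\le C\omega^C$. Now
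\[
\E S(A)/s_\ell=m_A(H_n)+s_\ell^{-1}\sum_hA_h\bar\gamma(h).
\]
Since $|m_A''|\le C\|w\|_1$, the first term is $H_n-\widetilde H+O(\omega^Cr^{4/3})$. For $|h|\ge2$ we have $|\bar\gamma(h)|\le\rho(\ell)$. The second term is therefore at most
\[
C\omega\beta\,\ell\rho(\ell)\le Cr\,\omega^{1+p+1/(4H)}\,\ell^{\alpha_H}\rho(\ell),
\]
which is $o(r)$ by \eqref{eq:omega}.

\emph{Step 3: the fluctuations.} Write $Y/\sqrt{s_\ell}=\mathsf Le$, where $e$ collects the innovations of the noise and independent Gaussian variables generating the signal. Then $S(A)/s_\ell=e^\top Be$ with $B=\mathsf L^\top\mathsf W\mathsf L$, where $\mathsf W$ is symmetric and $\|\mathsf W\|_\op\le\|w\|_1/T$. In particular $\|B\|_\op\le C\omega^C/T$.

The quantity $2\|B\|_F^2$ is the variance that this form would have for Gaussian data. By Wick's formula, with $i=|h|$ and $i'=|h'|$,
\begin{multline*}
2T\|B\|_F^2=\sum_{h,h'}w_hw_{h'}\sum_d\Big(1-\frac{|d|}T\Big)_+\\
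\times\big\{\gamma_Y(d)\gamma_Y(d+i'-i)+\gamma_Y(d+i')\gamma_Y(d-i)\big\}.
\end{multline*}
Removing the factor $(1-|d|/T)_+$ changes the right side by $O(\omega^CT^{-1}\log T)$ and turns it into $\frac1\pi\int\hat A^2F^2$. On $1/n\le|\lambda|\le\pi$, the ratio $F/\widetilde F$ tends uniformly to one. The interval $|\lambda|\le1/n$ contributes $o(1)$ to both integrals, because $|\hat A|\le\|w\|_1\lambda^4$. Lemma \ref{lem:prog} gives
\[
2\|B\|_F^2\sim\frac{4\pi M}{T\|g_*\|^2}\sim V_*r^2,
\qquad\text{and so}\qquad\frac{\|B\|_\op}{\|B\|_F}\to0.
\]

We next show that the diagonal of $B$ is negligible. Let $\mathsf L_u$ be the column of an innovation of the noise. The function $|\hat\nu^n|^2$ is the spectral density of the noise, so it is bounded. By aliasing, the sequence $a\mapsto\ell^{-1}\sum_{j<\ell}\nu^n_{a\ell+j-u}$ has a Fourier series bounded by
\[
\frac C\ell\sum_{j=0}^{\ell-1}N_\ell(\lambda+2\pi j)^{1/2}\le\frac{C\log\ell}\ell.
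\]
Thus $|\mathsf L_u|^2\le C\beta\log^2\ell/\ell$. We can arrange the same bound for the Gaussian coordinates of the signal, by writing each of them as a normalised sum of many independent copies. As $\sum_u|\mathsf L_u|^2\le C\beta T$,
\[
\sum_uB_{uu}^2\le\|\mathsf W\|_\op^2\max_u|\mathsf L_u|^2\sum_u|\mathsf L_u|^2=o(1/T)=o(r^2).
\]

We now use de Jong's theorem \cite[Theorem 5.2]{dJ87} in the following form. For independent standardised variables with bounded fourth moments and symmetric matrices $B$ with zero diagonal, $e^\top Be/(\sqrt2\|B\|_F)\to N(0,1)$ as soon as $\|B\|_\op/\|B\|_F\to0$. Infinite sums are handled by truncation in $L^2$. We obtain
\[
\frac{S(A)-\E S(A)}{rs_\ell}\to N(0,V_*).
\]

\emph{Step 4: conclusion.} By Steps 2 and 3, $S(A)/s_\ell=O_\PP(r^{2/3})$. With \eqref{eq:shat}, this gives
\[
r^{-1}\big(\widetilde H+S(A)/\widehat s-H_n\big)\to N(0,V_*).
\]
The distance from this estimator to $\check H$ is $o_\PP(d_n)$, and $d_n(\check H)/d_n\to1$ in probability. The final projection is therefore inactive with probability tending to one. Lastly,
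\[
\log(\widehat\sigma^\opt/\sigma_n)=\tfrac12\log(\widehat s/s_\ell)+(\widehat H^\opt-H_n)\log(n/\ell).
\]
Since $\log(n/\ell)\sim\log n/p$, the joint convergence follows from \eqref{eq:shat}. \qed

\subsection{Completion of the proof of part (ii)}
Let $k=\varkappa n^{2H/p}$, so that $f_\theta(\lambda)=\tau^2|k\lambda|^{-p}$. Let $\epsilon=c_0\sqrt{k/n}$ with $c_0>0$, and let $\varphi\in C_c^\infty(\R\setminus\{0\})$ be even, possibly zero. We compare two Gaussian laws of the data:
\begin{itemize}
\item under $\PP_0$, the parameter is $\theta$ and the noise is white with variance $\tau^2$;
\item under $\PP_1$, the parameter $\theta'$ is defined by $f_{\theta'}(\lambda)=\tau^2e^{a_*\epsilon}|k\lambda|^{-p-2\epsilon}$, and the noise is stationary with autocovariance $\tau^2\big(\mathbf 1_{\{j=0\}}+\epsilon k^{-1}\varphi(j/k)\big)$.
\end{itemize}
We have $H'=H+\epsilon$ and $|\theta'-\theta|=O(\epsilon\log n)$. The second noise has spectral density $\tau^2(1+O(\epsilon))$. Let $\Sigma$ and $\Sigma+D$ be the covariance matrices of the data, and let $d_i$ be the eigenvalues of $\Sigma^{-1/2}D\Sigma^{-1/2}$.

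\emph{Step 1: $\max|d_i|\to0$.} The covariance of the noise changes by a relative amount $O(\epsilon)$. On $[-\pi,\pi]$, the periodised spectral density of the signal changes by a relative amount at most $C\epsilon(n/|\lambda|)^{\epsilon_0}$. For $|\lambda|\ge1/n$ this is at most $C\epsilon n^{2\epsilon_0}$. By Lemma \ref{lem:eval}(a), the frequencies $|\lambda|\le1/n$ contribute to $|\bc^*D\bc|$ at most
\[
C\epsilon n^{2\epsilon_0}\,\E|\bc\cdot Z|^2\int_{-1}^1|z|^{-\epsilon_0}\Omega(z)dz.
\]
The integral is finite. As $\epsilon=O(n^{-1/6})$ and $\epsilon_0\le1/20$, the claim follows.

\emph{Step 2: the information.} Let $F^{(0)}$ and $F^{(1)}$ be the sums of the periodised spectral densities of signal and noise under the two laws, and put $u=F^{(1)}/F^{(0)}-1$. On the hyperplane $P(0)=0$,
\[
\bc^*\Sigma\bc=\frac1{2\pi}\int_{-\pi}^\pi|P|^2F^{(0)},\qquad\bc^*D\bc=\frac1{2\pi}\int_{-\pi}^\pi|P|^2uF^{(0)}.
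\]
Combining Lemma \ref{lem:eval}(a) with $|P(\lambda)|^2\le(n+1)|\bc|^2$ gives, on this hyperplane,
\[
|P(\lambda)|^2\Big(\frac{f_\theta(\lambda)}{n\Omega(n\lambda)}+\frac{\tau^2}{n+1}\Big)\le\bc^*\Sigma\bc.
\]
Moreover $F^{(0)}=f_\theta+\tau^2(1+O(k^{-p}))$. So Lemma \ref{lem:hs} applies with a function $\Lambda$ such that
\[
\Lambda(x/k)\le Cn(1+1/|x|)^{(2H-1)_+},\qquad\limsup_n\Lambda(x/k)/n\le1\quad(x\ne0).
\]
By Poisson's formula for the noise, we have for $0<|x|\le\pi k$
\[
\frac{u(x/k)}\epsilon\to u_*(x):=g_*(x)+(1-g_0(x))\hat\varphi(x),\qquad
\frac{|u(x/k)|}\epsilon\le\frac C{|x|^{\epsilon_0}(1+|x|)}.
\]
Passing from a hyperplane to the whole space adds at most $2\max d_i^2$ to the squared Hilbert--Schmidt norm. By the reverse Fatou lemma,
\[
\limsup_n\sum_id_i^2\le\frac{c_0^2}{2\pi}\|u_*\|^2.
\]

\emph{Step 3: conclusion.} Pass to a subsequence along which $\frac12\sum d_i^2\to\varsigma^2$. Under $\PP_0$, with independent standard Gaussian variables $\mathsf G_i$,
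\[
\log\frac{d\PP_1}{d\PP_0}=\frac12\sum_i\Big(\frac{d_i}{1+d_i}\mathsf G_i^2-\log(1+d_i)\Big)\to N(-\varsigma^2/2,\varsigma^2).
\]
The total variation distance between $\PP_0$ and $\PP_1$ thus tends to that between $N(0,1)$ and $N(\varsigma,1)$. Suppose that $\PP_1$ is admissible along the subsequence. Then $n^{1/(4H+2)}(\widehat H-H)$ tends to $N(0,V)$ under $\PP_0$ and to $N(c_0\sqrt\varkappa,V)$ under $\PP_1$. This forces $c_0^2\varkappa\le V\varsigma^2$, whence
\[
V\ge4\pi\varkappa/\|u_*\|^2.
\]
The choice $\varphi=0$ is always admissible, and gives $V\ge V_*$.

Suppose now that $\rho(j_i)\ge\delta j_i^{-\alpha_H}$ for some $\delta>0$ and some $j_i\to\infty$. The even function $(1-g_0)g_*$ is a non-zero element of $L^2$, so its Fourier transform is not supported at the origin. We can therefore choose $\varphi$ with $\langle g_*,(1-g_0)\hat\varphi\rangle<0$. After multiplying $\varphi$ by a small positive constant, we have $\|u_*\|<\|g_*\|$.

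Let $[-\Upsilon,\Upsilon]$ contain the support of $\varphi$, and let $n_i$ be the largest $n$ such that $\Upsilon k\le j_i$. Along this subsequence $\Upsilon k\sim j_i$, and $\epsilon/k\asymp c_0k^{-\alpha_H}$. For $c_0$ small, the covariances of the second noise at lags $0<|j|\le j_i$ are at most $\rho(j_i)$, and they vanish at larger lags. Its variance is $\tau^2\le\rho(0)$. Thus $\PP_1$ is admissible along $(n_i)$, and $V>V_*$. \qed

\begin{thebibliography}{CHLRS24}
\bibitem[Ben16]{Ben16} M. Bennedsen, Semiparametric inference on the fractal index of Gaussian and conditionally Gaussian time series data, arXiv:1608.01895.
\bibitem[CK15]{CK15} A. Carpentier and A. K. H. Kim, Adaptive and minimax optimal estimation of the tail coefficient, \emph{Statist. Sinica} 25 (2015).
\bibitem[CK23]{CK23} P. Chigansky and M. Kleptsyna, Estimation of the Hurst parameter from continuous noisy data, \emph{Electron. J. Stat.} 17 (2023), 2343--2385.
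\bibitem[CHLRS24]{CHLRS24} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski, Statistical inference for rough volatility: minimax theory, \emph{Ann. Statist.} 52 (2024).
\bibitem[DX21]{DX21} R. Da and D. Xiu, When moving-average models meet high-frequency data: uniform inference on volatility, \emph{Econometrica} 89 (2021).
\bibitem[dJ87]{dJ87} P. de Jong, A central limit theorem for generalized quadratic forms, \emph{Probab. Theory Related Fields} 75 (1987), 261--277.
\bibitem[GRS97]{GRS97} L. Giraitis, P. M. Robinson and A. Samarov, Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence, \emph{J. Time Ser. Anal.} 18 (1997).
\bibitem[GRS00]{GRS00} L. Giraitis, P. M. Robinson and A. Samarov, Adaptive semiparametric estimation of the memory parameter, \emph{J. Multivariate Anal.} 72 (2000).
\bibitem[GH07]{GH07} A. Gloter and M. Hoffmann, Estimation of the Hurst parameter from discrete noisy data, \emph{Ann. Statist.} 35 (2007).
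\bibitem[HMS05]{HMS05} C. M. Hurvich, E. Moulines and P. Soulier, Estimating long memory in volatility, \emph{Econometrica} 73 (2005).
\bibitem[JLZ19]{JLZ19} J. Jacod, Y. Li and X. Zheng, Estimating the integrated volatility with tick observations, \emph{J. Econometrics} 208 (2019).
\bibitem[Lep90]{Lep90} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990).
\bibitem[LL22]{LL22} Z. M. Li and O. Linton, A ReMeDI for microstructure noise, \emph{Econometrica} 90 (2022).
\bibitem[RV13]{RV13} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem[SP03]{SP03} Y. Sun and P. C. B. Phillips, Nonlinear log-periodogram regression for perturbed fractional processes, \emph{J. Econometrics} 115 (2003).
\bibitem[Szy22]{Szy22} G. Szymanski, Optimal estimation of the rough Hurst parameter in additive noise, arXiv:2205.13035.
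\bibitem[ST23]{ST23} G. Szymanski and T. Takabatake, Asymptotic efficiency for fractional Brownian motion with general noise, arXiv:2311.18669.
\bibitem[ZX26]{ZX26} C. Zhang and W. Xiao, Local asymptotic normality for partially observed fractional stochastic volatility models with non-Gaussian noise, arXiv:2612.36936.
\end{thebibliography}

\end{document}
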